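\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\gpcen}[1]{{\bf Z}(#1)}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A short proof of Lewis's theorem\\ on the vanishing-off subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lewis's structure theorem for the central series
that begins with the vanishing-off subgroup of a finite group. It rests on
one commutator identity and on the bound for the dimension of a totally
isotropic subspace.

MSC primary: 20C15, MSC secondary: 20D15
\end{abstract}

\section{Introduction}

All groups in this note are finite. The {\it vanishing-off subgroup} $V(G)$
of a group $G$, introduced by Lewis in \cite{van}, is generated by the
elements at which some nonlinear irreducible character of $G$ is nonzero.
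(For abelian $G$, this gives $V(G)=1$.) It is a normal subgroup, and it
begins a central series
$$
V_1=V(G), \qquad V_{i+1}=[V_i,G].
$$
Lewis compares this series with the lower central series $G_1=G$,
$G_{i+1}=[G_i,G]$. The model case is that of a Camina group, where $V(G)=G'$
and so $V_i=G_{i+1}$. His first comparison is Theorem 2 of \cite{van}.

\begin{thm}[Lewis]\label{two}
In any group $G$, we have $G_{i+1}\le V_i\le G_i$ for $i\ge 1$. If
$V_2<G'$, then there are a prime $p$ and integers $1\le m\le n$ such that
every $G_i/V_i$ is an elementary abelian $p$-group, $|G:V_1|=p^{2n}$,
$|G':V_2|=p^m$, and the irreducible character degrees of $G/V_2$ are $1$
and $p^n$.
\end{thm}

His main result, Theorem 3 of \cite{van}, concerns the next term of the
series. Define subgroups $Z$ and $C$ by
$$
Z/V_3=\gpcen{G/V_3}, \qquad C/V_3=\cent{G/V_3}{G'/V_3}.
$$

\begin{thm}[Lewis]\label{main}
Every group $G$ with $V_3<G_3$ has the following properties.
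\begin{enumerate}
\item $|G:V_1|=|G':V_2|^2$.
\item $V_2=G'\cap Z$.
\item $C=V_1$ or $|G:C|=|G':V_2|$.
\item $V(C)\le V_1$.
\item $C'=V_2$ whenever $V_1<C$.
\item $|G:C|$ is a square whenever $V_1<C$ and $[V_1,C]<V_2$.
\end{enumerate}
\end{thm}

In the introduction of the arXiv version of \cite{van}, whose numbering we
use, the inclusion in (4) is printed backwards. The one stated here is the
one proved in that paper (see Lemma 4.15 and the paragraph before it). We
show in Section \ref{example} that the reverse inclusion can fail.

The proof of Theorem \ref{main} in \cite{van} follows Macdonald's work on
Camina groups of class $3$ in Section 5 of \cite{MacD}, and it occupies the
twelve Lemmas 4.5--4.16. It first treats the case $|G_3:V_3|=p$, bounding
$|G:C|$ by intersecting the centralizers of generators of $G'$. The
conclusions are then lifted from quotients one at a time, which takes care
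because $C$ may grow in a quotient. We know of no other proof of the full
theorem: the later papers \cite{cent} and \cite{Mlaiki} quote it, and the
short arguments of Isaacs and Lewis in \cite{IL} cover some related facts
for Camina groups only.

Our proof needs no special case and no lifting. Let $D(g)$ be the
centralizer of $g$ modulo $Z$. For any $a\notin C$, the space $D(a)/V_1$ is
totally isotropic for a nondegenerate alternating form on $G/V_1$, and this
gives (1) and (2) together, with no estimate for $|G:C|$. For any
$b\in C\setminus V_1$, we have $D(b)=C$, and this gives (3)--(6).

Several ingredients are known. The subgroups $D(g)$, and the fact that $g$
centralizes $D(g)'$, appear for Camina pairs in Lemma 3.2 of \cite{pairs}.
The inclusion $D(b)\le C$ is essentially Lemma 4.6 of \cite{van}, and Lemma
4.9 of that paper also uses $m\le n$ to close a chain of inequalities. The
simplification comes from applying the isotropy bound to $D(a)$. We prove
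all of these ingredients below, as well as Theorem \ref{two}. We take for
granted only the orthogonality relations, the Jacobi--Witt identity, the
linear algebra of alternating forms, and Chevalley's theorem.

\section{Generalized Camina pairs}

We use the terminology of \cite{van}. An element $g\in G$ is a {\it Camina
element} if its conjugacy class is $gG'$, that is, if
$\{[g,x]\mid x\in G\}=G'$. For a normal subgroup $N$, the pair $(G,N)$ is a
{\it generalized Camina pair} (GCP) if $G\setminus N$ consists of Camina
elements. The first lemma, found in Sections 2 and 3 of \cite{van}, removes
the characters from the problem.

\begin{lemma}\label{gcp}
For a normal subgroup $N$ of $G$, the pair $(G,N)$ is a GCP if and only if
$V(G)\le N$. In that case, $G'\le N$.
\end{lemma}

\begin{proof}
The class of $g$ lies in $gG'$, so $g$ is a Camina element exactly when
$|\cent Gg|=|G:G'|$. By the second orthogonality relation,
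$|\cent Gg|=|G:G'|+\sum|\chi(g)|^2$, summed over the nonlinear irreducible
characters $\chi$. The equivalence follows. A Camina element lying in $G'$
is conjugate to $1$, and so $G'\setminus N$ is empty.
\end{proof}

The second lemma is linear algebra. For Camina groups of class $2$, the
bound $m\le n$ is Theorem 3.2 of \cite{MacD} (see also \cite{Beis}), and we
give the standard proof by Pfaffians. It uses Chevalley's theorem: over a
finite field, a homogeneous polynomial of degree $n\ge1$ in more than $n$
variables has a nontrivial zero \cite[Chapter I, \S2]{Serre}. Part (2) is
the usual bound for isotropic subspaces; compare Theorem 1.8 of \cite{Ver}.

\begin{lemma}\label{forms}
Let $(G,N)$ be a GCP, put $M=[N,G]$, and assume that $M<G'$.
\begin{enumerate}
\item The groups $G/N$ and $G'/M$ are elementary abelian of orders $p^{2n}$
and $p^m$, where $p$ is a prime and $1\le m\le n$.
\item If $N\le D\le G$ and $D'M<G'$, then $|G:N|\le|G:D|^2$.
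\end{enumerate}
\end{lemma}

\begin{proof}
Since $G'/M\le N/M\le\gpcen{G/M}$, the groups $U=G/N$ and $W=G'/M$ are
abelian, and commutation induces an alternating biadditive map
$\beta:U\times U\to W$. Both groups are nonzero because $M<G'$. The GCP
condition makes $\beta(u,\cdot)$ surjective for every $u\ne0$.

Fix a prime $p$ dividing $|W|$. There are nonzero homomorphisms
$\lambda:W\to\F_p$, and for each of them, $\lambda\beta$ has zero radical by
this surjectivity. The radical contains $pU$, so $pU=0$, and $pW=0$ since
$W$ is an image of $U$. Thus each $\lambda\beta$ is a nondegenerate
alternating form on the $\F_p$-space $U$, which therefore has even dimension
$2n$.

For (2), choose $\lambda\ne0$ vanishing on $D'M/M$. Then $D/N$ is totally
isotropic for $\lambda\beta$, so its dimension is at most $n$.

Finally, let $\lambda_1,\dots,\lambda_m$ be a basis of the dual of $W$, and
let $B_i$ be the matrix of $\lambda_i\beta$ in a fixed basis of $U$. The
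Pfaffian of $t_1B_1+\dots+t_mB_m$ is homogeneous of degree $n$ in the $t_i$.
Its square is the determinant, so it has no nontrivial zero in $\F_p^m$.
Chevalley's theorem gives $m\le n$.
\end{proof}

\section{The central series of $V(G)$}

By Lemma \ref{gcp}, the pair $(G,V_1)$ is a GCP, so Lemma \ref{forms}
applies with $N=V_1$ and $M=V_2$ whenever $V_2<G'$. We first dispose of
Theorem \ref{two}. Only its opening assertion is needed afterwards.

\begin{proof}[Proof of Theorem \ref{two}]
We have $G_2\le V_1\le G_1$, and repeated commutation with $G$ gives
$G_{i+1}\le V_i\le G_i$. Suppose that $V_2<G'$, and take $p$, $m$ and $n$
from Lemma \ref{forms}. For $i\ge3$, the central subgroup $G_i/V_i$ of
$G/V_i$ is generated by the images of the $[x,g]$ with $x\in G_{i-1}$ and
$g\in G$. By induction $x^p\in V_{i-1}$, so $[x,g]^p\equiv[x^p,g]\equiv1$
modulo $V_i$. Hence $G_i/V_i$ is an elementary abelian $p$-group. Lastly,
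let $\chi$ be a nonlinear irreducible character of the nonabelian group
$G/V_2$, viewed as a character of $G$. It vanishes off $V_1$ and has
absolute value $\chi(1)$ on $V_1$, because $V_1/V_2$ is central. Thus
$|G|=|V_1|\chi(1)^2$, and $\chi(1)=p^n$.
\end{proof}

We turn to Theorem \ref{main}. For $g\in G$, put
$$
D(g)=\{x\in G\mid [g,x]\in Z\},
$$
so that $D(g)/Z=\cent{G/Z}{gZ}$. Since $V_2\le G'\cap Z$, every $D(g)$
contains $V_1$. The next lemma holds in any group.

\begin{lemma}\label{D}
Let $g\in G$.
\begin{enumerate}
\item Modulo $V_3$, the element $g$ centralizes $D(g)'$. In particular,
$V_1\le C$.
\item If $g\notin V_1$, then $|G:D(g)|=|G':G'\cap Z|$.
\item If $g\in C\setminus V_1$, then $D(g)=C$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G_4\le V_3$, the group $G/V_3$ has class at most $3$, so it satisfies
the Jacobi--Witt identity $[x,y,g][y,g,x][g,x,y]=1$. We write this as
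\begin{equation}\label{J}
[x,y,g]\,[g,x,y]\equiv[g,y,x] \pmod{V_3}. \tag{$*$}
\end{equation}
If $x,y\in D(g)$, then \eqref{J} reduces to $[x,y,g]\equiv1$. This proves
(1), since $D(g)=G$ when $g\in V_1$.

If $g\notin V_1$, then $g$ is a Camina element, so the class of $gZ$ in
$G/Z$ has $|G'Z:Z|$ elements. This is (2).

If also $g\in C$, then \eqref{J} reduces to $[g,x,y]\equiv[g,y,x]$. The left
side is trivial for all $y$ exactly when $x\in D(g)$. The right side is
trivial for all $y$ exactly when $x\in C$, because $[g,y]$ takes every value
in $G'$. This is (3).
\end{proof}

We now apply the lemma once outside $C$ and once inside $C$.

\begin{proof}[Proof of Theorem \ref{main}]
Since $[V_2,G]=V_3<G_3=[G',G]$, we have $V_2<G'$ and $C<G$. Choose
$a\in G\setminus C$. By Lemma \ref{D}(1), $a\notin V_1$, and $a$ centralizes
$D(a)'V_2$ modulo $V_3$. It does not centralize $G'$ modulo $V_3$, so
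$D(a)'V_2<G'$. The two parts of Lemma \ref{forms}, followed by Lemma
\ref{D}(2), give
$$
|G':V_2|^2\le|G:V_1|\le|G:D(a)|^2=|G':G'\cap Z|^2\le|G':V_2|^2.
$$
All the terms are therefore equal, which proves (1) and (2).

If $C=V_1$, there is nothing left to prove. Otherwise, let $b$ be any
element of $C\setminus V_1$. By Lemma \ref{D}(3) and conclusion (2),
$$
C=D(b)=\{x\in G\mid[b,x]\in V_2\},
$$
and Lemma \ref{D}(2) gives (3). As $b$ is a Camina element of $G$, the
display shows that $\{[b,x]\mid x\in C\}=V_2$. This holds for every
$b\in C\setminus V_1$, and $[V_1,C]\le V_2$. Hence $C'=V_2$ and $(C,V_1)$ is
a GCP, which proves (5) and, by Lemma \ref{gcp}, (4). If $[V_1,C]<V_2$, then
Lemma \ref{forms}(1) applied to $(C,V_1)$ shows that $|C:V_1|$ is a square.
Since $|C:V_1|=|G:C|$ by (1) and (3), we have (6).
\end{proof}

\section{An example}\label{example}

Under the hypotheses of conclusion (6), no element of $V_1$ is a Camina
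element of $C$, and so $V(C)=V_1$. In general, the inclusion in (4) can be
strict. We check this by hand for the group of order $32$ that appears, for
another purpose, in Section 5 of \cite{van}.

Let $E=\langle b,c,e\rangle$ be elementary abelian of order $8$, and let
$G=E\rtimes\langle a\rangle$, where $a$ has order $4$ and
$$
b^a=bc,\qquad c^a=ce,\qquad e^a=e.
$$
Put $d=a^2$, so that $b^d=be$ and $c^d=c$. Then $G'=\langle c,e\rangle$ and
$G_3=\langle e\rangle$. The subgroup
$H=\cent G{G'}=\langle b,d\rangle\times\langle c\rangle$ is the direct
product of a dihedral group of order $8$ and a group of order $2$. It has
center $G'$ and derived subgroup $\langle e\rangle$, so $(H,G')$ is a GCP.

Let $N=\langle c,d,e\rangle$. An element $g\notin N$ lies in $a^{\pm1}E$ or
in $bN$. In the first case, $\{[g,x]\mid x\in E\}=G'$. In the second, $g$ is
conjugate in $H$ to $ge$, and $g^a\in gc\langle e\rangle$, so the class of
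$g$ is again $gG'$. Hence $G'\le V_1\le N$. The class of $d$ is $\{d,de\}$,
so $d\in V_1$ and $V_1=N$. It follows that $V_2=\langle e\rangle$,
$V_3=1<G_3$ and $C=H$. Thus Theorem \ref{main} applies, and
$V(C)\le G'<V_1$.

\end{document}
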